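\documentclass[11pt,reqno]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\title{Elliptic Polylogarithms for All Planar Two-Loop\\ Dual Conformal Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the general pentabox and double pentagon evaluate to elliptic multiple polylogarithms, answering a question left open in arXiv:2406.15549. The same holds for every planar two-loop dual conformal integral in four dimensions, with any number of propagators, any numerator, and arbitrary masses on the outer propagators. It follows that all planar two-loop amplitudes of $\mathcal{N}=4$ super Yang-Mills theory, in dual conformal regularization, are combinations of these functions. For the three-parameter toy double-box studied in arXiv:2209.03921, we also give a short pure expression in which permutation symmetry is manifest.
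\end{abstract}

\section{Introduction}

Many two-loop Feynman integrals involve an elliptic curve, and there is now a well-developed class of functions in which one can hope to express them: the elliptic multiple polylogarithms (eMPLs)~\cite{BL,BDDT,Pure}. The presence of an elliptic curve does not guarantee that an integral belongs to this class. One must also deal with every other square root that the integration produces.

In planar $\mathcal{N}=4$ super Yang-Mills theory, the first elliptic example is the ten-point double-box~\cite{CHL,DB}, which was integrated to eMPLs in ref.~\cite{KWZ}. Chaparro Pozo and von Hippel~\cite{Toy} did the same for a toy limit of it that depends on three cross-ratios. They noted that neither of their expressions displays the permutation symmetry of that limit, and the purity of their result rests on identities that were checked numerically.

Less is known in general kinematics. The twelve-point double-box is a one-fold integral over the six-dimensional hexagon~\cite{PSV,NPSV}, and its symbol was found in refs.~\cite{Schubert,HeTang}. Spiering, Wilhelm and Zhang~\cite{SWZ} obtained one-fold representations and symbols for the pentabox and the double pentagon, which complete a basis for all planar two-loop amplitudes~\cite{BT}. They left open whether these integrals can be evaluated as eMPLs. The hexagon contains sixteen square roots, and in the new integrals it is multiplied by differentials with additional poles.

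In this paper we prove that they can. The central step is to show that the hexagon, integrated against \emph{any} rational kernel along the deformation of ref.~\cite{SWZ}, is an eMPL. We do not rationalize its square roots. We dissect its Feynman simplex and change the order of integration, which leaves a weight-two function on a plane. The letters of this function are lines and conics, and the conics in any one term share a point. Each term is then linearly reducible in its own coordinates. Changing variables term by term~\cite{Tips,Roots} and projecting from a point~\cite{BvSW} are known tactics. What we add is a representation in which they always succeed.

Section~\ref{sec:int} defines the integrals. Section~\ref{sec:empl} specifies the functions we use and shows that they are closed under limits. The integration is carried out in section~\ref{sec:proc}. Section~\ref{sec:res} states the general theorem and derives the symmetric formula for the toy model. We close with some open questions.

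\section{The Integrals}
\label{sec:int}

We work in the embedding space $\mathbb{R}^{1,5}$, with bilinear form $(X,Y)$ and quadratic form $Q(Y)=\frac12(Y,Y)$. The loop variables are null vectors $X_0,X_0'$. An outer propagator of mass $m_i$ is $(X_i,X_0)=(x_0-x_i)^2+m_i^2$, so that $(X_i,X_j)=x_{ij}^2+m_i^2+m_j^2$. The measure is normalized by $\int D^4X_0\,(Y,X_0)^{-4}=1/(6\,Q(Y)^2)$.

The general planar two-loop dual conformal integral is
\be
I=\int\frac{D^4X_0\,D^4X_0'\;\,\mathcal{N}(X_0,X_0')}{\prod_{\ell\in L}(X_\ell,X_0)\;(X_0,X_0')\;\prod_{r\in R}(X_r,X_0')}\,,
\label{eq:general}
\ee
where $\mathcal{N}$ is a polynomial of bidegree $(|L|-3,|R|-3)$. The central propagator is massless. Until section~\ref{sec:res} we take the $X_i$ to be generic forward timelike vectors, so that $I$ converges absolutely.

The standard integrand reduction is short in this language. If $|L|\geq5$, five propagators and one further linear form $n(X_0)$ make a basis of linear forms. The condition $Q(X_0)=0$ expresses $n^2$ through terms containing a propagator. Since the numerator has degree at least two, each of its terms cancels a propagator. If $|L|=4$, the numerator is linear in $X_0$. Up to terms that cancel a propagator it is $(N_L,X_0)$, with $N_L$ orthogonal to every $X_\ell$. The same applies to $R$. Up to reflection we are left with the double-box, pentabox and double pentagon, for which $(|L|,|R|)=(3,3)$, $(4,3)$ and $(4,4)$.

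We use the Feynman parametrization of refs.~\cite{DB,SWZ}, which is unchanged by masses. Let $Y_L=\sum_\ell\alpha_\ell X_\ell$ and $Y_R=\sum_r\alpha_rX_r$, and write $\langle\,\cdot\,\rangle$ for the projective integral over all $\alpha_i\geq0$. Integrating one loop at a time gives
\be
\int\frac{4\,D^4X_0\,D^4X_0'}{(Y_L,X_0)^3\,(X_0,X_0')\,(Y_R,X_0')^3}=\int_0^\infty\frac{\lambda^2\,d\lambda}{Q(Y_L)\,Q(Y_L+\lambda Y_R)^2}\,.
\ee
A numerator $(N_L,X_0)$ acts as $-N_L\cdot\partial/\partial Y_L$, and likewise on the right. Define
\be
Q_s=s\,Q(Y_L)+(Y_L,Y_R)+Q(Y_R)\equiv\tfrac12\,\alpha^TG_s\,\alpha\,,
\ee
so that $G_s$ is the Gram matrix with its left block multiplied by $s$. Using $k\int_1^\infty ds\,Q_s^{-k-1}=1/(Q(Y_L)\,Q_1^k)$, and writing $n_L=(N_L,Y_R)$ and $n_R=(N_R,Y_L)$, we have
\begin{align}
I_{\rm db}&=\int_1^\infty ds\,H(s)\,,\qquad H(s)\equiv2\av{Q_s^{-3}}\,,\label{eq:db}\\
I_{\rm pb}&=6\int_1^\infty ds\,\av{n_L\,Q_s^{-4}}\,,\\
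I_{\rm dp}&=\int_1^\infty ds\,\av{24\,n_Ln_R\,Q_s^{-5}-6\,(N_L,N_R)\,Q_s^{-4}}\,.\label{eq:dp}
\end{align}
The function $H(s)$ is the six-dimensional hexagon with Gram matrix $G_s$. We use the same symbol for any division of six points into $L$ and $R$. When $|L|=|R|=3$, the determinant of $G_s$ is cubic in $s$, and
\be
y^2=-\det G_s
\label{eq:curve}
\ee
is the elliptic curve of the double-box.

\section{Elliptic Multiple Polylogarithms}
\label{sec:empl}

\subsection{Iterated Integrals}

Consider a curve $y^2=P(x)$ with $\deg P\leq4$, and an iterated integral $\int\kappa_1\cdots\kappa_n$ of rational one-forms along a path on it. We require the coefficients of $P$ and of the $\kappa_i$, and the endpoints of the path, to be algebraic functions (over $\mathbb{Q}$) of some parameters. A divergence at an endpoint is regularized by cutting off at a value $\delta$ of an algebraic local coordinate and keeping the term $\delta^0\log^0\delta$.

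We write $\cE$ for the algebra generated by these integrals over the algebraic functions of the parameters. The \emph{length} of a product is its total number of integrations, with $2\pi i$ counting as one. The length of a sum is the largest length of its terms.

If the curve is rational, these integrals reduce to ordinary multiple polylogarithms,
\be
G(a_1,\ldots,a_n;z)=\int_0^z\frac{dt}{t-a_1}\,G(a_2,\ldots,a_n;t)\,.
\ee
If it has genus one, they reduce to eMPLs by the main result of ref.~\cite{BDDT}. That result says that the algebra generated by the eMPLs, the rational functions on the curve, and one incomplete integral of the second kind is closed under taking primitives, where the constants include the periods and quasi-periods. The eMPLs can be taken to be the iterated integrals $\tilde\Gamma$ of the Kronecker coefficients $g^{(n)}(z-z_i,\tau)$ on the torus. We will only need $g^{(0)}=1$ and $g^{(1)}=\partial_z\log\theta_1$ explicitly.

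Thus, to show that a function is a combination of eMPLs, it is enough to show that it lies in $\cE$.

\subsection{Continuation and Limits}

The class $\cE$ is preserved by analytic continuation. Away from a proper subvariety of parameter space no branch points, poles or endpoints collide, and continuation simply deforms the paths. We also need to approach such subvarieties. The following lemma is an elementary form of a familiar fact about limits of iterated integrals; see ref.~\cite{Hain} and, in genus zero, ref.~\cite{Panzer}.

\begin{lemma}\label{lem:limit}
Let $F\in\cE$ depend on parameters $b$ and $\epsilon$. As $\epsilon\to0^+$ at generic $b$, it has an expansion $\sum F_{pk}(b)\,\epsilon^{p/N}\log^k\epsilon$ with $p$ bounded below. Each $F_{pk}$ lies in $\cE$ and has length at most that of $F$. If the curves in $F$ do not depend on $\epsilon$, no new curve of genus one appears.
\end{lemma}

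\begin{proof}
It suffices to treat one iterated integral. Mark on the $x$-line the roots of $P$, the poles of the kernels, and the endpoints. After replacing $\epsilon$ by a power, the finite marked points are Laurent series in $\epsilon$. They fall into nested clusters according to the orders of their differences.

To each cluster attach a coordinate $x=x_0(\epsilon)+\epsilon^m\xi$ in which its members have finite limits, not all equal. Fix a small $\delta$. By a \emph{region} we mean the part of such a $\xi$-plane with $|\xi|<1/\delta$ that is farther than $\delta$ from these limits. The rest of the $x$-line consists of annuli joining neighbouring regions, and of discs around single marked points or infinity. Cut the path into finitely many pieces, each in one of these sets, and apply the path composition formula. This preserves total length.

In a region, $P=\epsilon^{m'}(P_0(\xi)+O(\epsilon))$, where $P_0$ has degree at most four and does not vanish. Each kernel therefore has a uniformly convergent Laurent expansion in $\epsilon^{1/2}$, whose coefficients are rational one-forms on the curve $\eta^2=P_0(\xi)$.

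An annulus has the form $\epsilon^k/\delta<|\xi|<\delta$ after centering $\xi$. There each kernel is a monomial times a convergent power series in the square roots of $\epsilon$, $\xi$ and $\epsilon^k/\xi$. In a disc the last of these variables is absent. These series can be integrated term by term. They give powers of $\epsilon$, $\delta$, $\log\epsilon$, $\log\delta$ and $2\pi i$, with algebraic coefficients.

At each order in $\epsilon$, every piece is thus a Laurent series in $\delta^{1/2}$, whose coefficients are polynomials in $\log\delta$ over $\cE$. The total is independent of $\delta$, so it equals its constant term. This is a finite sum of products of those coefficients. Finally, if $P$ does not depend on $\epsilon$, then $\eta^2=P_0(\xi)$ is rational whenever $m\neq0$, and is otherwise rational or the original curve.
\end{proof}

\section{Procedure}
\label{sec:proc}

We first reduce the integrals of section~\ref{sec:int} to hexagons with rational kernels. The remaining subsections prove the following statement.

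\begin{proposition}\label{prop:hex}
Let $H(s)$ be a generic hexagon with $(|L|,|R|)=(3,3)$, $(2,4)$ or $(4,2)$. Let $\varphi(s)$ be a rational function whose coefficients are algebraic in the parameters. Then
\be
\int_{s_0}^{s_1}ds\,\varphi(s)\,H(s)
\label{eq:phiH}
\ee
lies in $\cE$ and has length at most four. In the first case the only curve of genus one that appears is~\eqref{eq:curve}. In the other two cases none appears.
\end{proposition}

\subsection{Reduction to Hexagons}
\label{sec:reduce}

For massless propagators, a reduction of this kind is due to ref.~\cite{SWZ}. We give a derivation that allows masses.

The matrix $G_s$ is invertible for generic $s$, because the leading coefficient of its determinant is the product of the left and right Gram determinants. For a linear form $n(\alpha)$, set $v=G_s^{-1}\nabla n$, so that $n=v\cdot\nabla Q_s$. For a polynomial $p$ of the appropriate degree, Stokes' theorem gives
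\be
k\av{p\,n\,Q_s^{-k-1}}=\av{(v\cdot\nabla p)\,Q_s^{-k}}+\sum_iv_i\av{p\,Q_s^{-k}}_{\alpha_i=0}\,.
\label{eq:stokes}
\ee
Taking $p=1$ and $k=3$, any seven-point integral with a linear numerator is a combination of hexagons with coefficients rational in $s$. This settles the pentabox. We write $\simeq$ for equality up to such combinations.

For the double pentagon, let $O(s)=\langle Q_s^{-4}\rangle$ be the octagon. Taking $p=n_R$, $n=n_L$ and $k=4$, the integrand of eq.~\eqref{eq:dp} is $\simeq6\rho\,O$, with
\be
\rho=(N_R,V_L)-(N_R,N_L)\,,\qquad V_L=\sum_\ell v_\ell X_\ell\,,\quad V_R=\sum_rv_rX_r\,.
\ee
The equation $G_sv=\nabla n_L$ says that
\be
W\equiv sV_L+V_R\in L^\perp\,,\qquad U\equiv V_L+V_R-N_L\in R^\perp\,,
\ee
where $L^\perp$ and $R^\perp$ are the two-dimensional orthogonal complements of the two sides. Let $\pi_L,\pi_R$ be the orthogonal projections onto them. Applying $\pi_L$ to $W-U-N_L=(s-1)V_L$, and $\pi_R$ to $W-s(U+N_L)=(1-s)V_R$, and eliminating $W$, we find
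\be
(\pi_R\pi_L-s)\,U=(s-1)\,\pi_RN_L\,.
\ee
Let $P_2(s)$ be the determinant of $\pi_R\pi_L-s$ on $R^\perp$. It has distinct roots $r_\pm\neq1$ for generic kinematics. Then
\be
\rho=(N_R,U)=\frac{(s-1)\,l(s)}{P_2(s)}\,,\qquad\det G_s\propto(s-1)^2P_2(s)\,,
\ee
with $l$ linear. The second relation holds because $\det G_s$ is quartic, $G_1$ has rank six, and the equations with $N_L=0$ have a non-zero solution at $s=r_\pm$.

Next, $O'=-2\sum_i\langle\alpha_i\,(G_s'\alpha)_i\,Q_s^{-5}\rangle$, so eq.~\eqref{eq:stokes} gives $O'\simeq-\frac12(\log\det G_s)'\,O$. Since
\be
\frac{d}{ds}\frac{s-r_\pm}{\sqrt{P_2}}=\frac{(r_\pm-r_\mp)(s-r_\pm)}{2P_2^{3/2}}\,,
\ee
there is a linear $\tilde l$ with $(\tilde l/\sqrt{P_2})'=l/P_2^{3/2}$. It follows that
\be
\rho\,O\simeq\frac{d}{ds}\Big[(s-1)\,\tilde l(s)\,O(s)\Big]\,.
\ee
The boundary term vanishes at $s=1$. Rescaling $\alpha_\ell\to\alpha_\ell/\sqrt s$ shows that at infinity it is proportional to the product of the one-loop boxes on $L$ and on $R$. Each box is a weight-two polylogarithm with algebraic arguments~\cite{tHV}.

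Apart from this product, all three integrals are now sums of terms of the form~\eqref{eq:phiH}, with $s_0=1+\epsilon$, $s_1=1/\epsilon$ and $\epsilon\to0$. Individual kernels may have poles on the real axis that cancel in the sum. We avoid them by deforming the path, which is allowed because $H$ is holomorphic near the positive axis.

\subsection{Dissection}
\label{sec:dissect}

We begin the proof of Proposition~\ref{prop:hex}. Rescaling $\alpha_\ell\to\alpha_\ell/s$ shows that a $(4,2)$ hexagon is $1/s$ times the $(2,4)$ hexagon with the sides exchanged. We may therefore assume $|L|\leq3\leq|R|$. It is also enough to treat
\be
K=\int_{s_0}^{s_1}\frac{ds}{s-c}\,H(s)\,,
\ee
with $c$ a free parameter. Expanding in $c$ around a point or around infinity generates every other partial fraction, and Lemma~\ref{lem:limit} applies to the coefficients. We take $c<0<s_0<s_1$ and reach other values by continuation. Finally, $K$ is analytic on the convex set of Gram matrices with positive entries, so we need only treat a non-empty open subset of these.

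Call a hexagon \emph{adapted} if it has null vertices $X_a$ on the left and $X_e,X_f$ on the right with $(X_a,X_f)=0$, and all other Gram entries are positive. We claim that, on a suitable open set, $H$ is a combination of adapted hexagons with algebraic coefficients independent of $s$.

The tool is the dissection of a Feynman simplex, familiar from one loop~\cite{DD}. Suppose $X=\sum c_iX_i$ is a combination of vertices on one side, with at least one $c_i>0$. The cone spanned by those vertices is the signed sum of the cones in which one $X_i$ is replaced by $X$. The deformation by $s$ is the same on each of them, so
\be
H=\sum_ic_i\,H\big|_{X_i\to X}\,,
\label{eq:cut}
\ee
provided the pieces converge.

To choose the open set, start with six null vertices. Let the off-diagonal entries within each side equal one, so that each side spans a Lorentzian space. Let the entries between the sides be positive and generic, except for one vanishing entry $(X_a,X_f)$. Now make this entry small and positive, and give the vertices much smaller masses. We cut three times.
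\begin{enumerate}
\item Take another left vertex $X_b$, and apply eq.~\eqref{eq:cut} with the null vector $X_{a'}=X_a-\eta X_b$, where $\eta>0$ is small.
\item Apply it with a null vector $X_{f'}$ near $X_f$ that satisfies $(X_{a'},X_{f'})=0$, chosen in the span of $X_f$ and two other right vertices. It exists because, in the starting configuration, the hyperplane orthogonal to $X_a$ cuts the null cone of that span transversally at $X_f$.
\item Each piece still contains at least two original right vertices. Choose two, $X_e\neq X_f$ and $X_d$, and cut with the null vector $X_{e'}=X_e-\eta'X_d$ near $X_e$.
\end{enumerate}
Every final piece contains $X_{a'}$, $X_{e'}$, $X_{f'}$ and three massive original vertices. Pairings of distinct vertices on one side are positive, since they are forward vectors in a Lorentzian space. Across the sides, $(X_a,X_{f'})=\eta\,(X_b,X_{f'})>0$, and $(X_{a'},X_f)>0$ because the masses are small. Apart from $(X_{a'},X_{f'})=0$, the remaining pairings are close to positive numbers. The pieces are thus adapted, and their convergence is visible in eq.~\eqref{eq:Hthree} below.

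The pieces span the same two subspaces as the original hexagon. Hence $\det G_s$ changes only by a constant factor, and they all share the curve~\eqref{eq:curve}.

\subsection{Four Integrations}

Consider an adapted hexagon, rescaled so that $(X_a,X_e)=(X_f,X_e)=1$. Call the other vertices $X_1,X_2,X_3$, listing the left ones first. Let $Z=\sum x_iX_i=Z_L+Z_R$, and define
\be
h=(X_e,Z)\,,\quad t_1=(X_f,Z)\,,\quad t_2=s\,(X_a,Z_L)+(X_a,Z_R)\,,\quad t_3=\frac{Q_s(Z)}{h}\,.
\ee
These are positive on the closed triangle $\cT=\{x_i\geq0\}\subset\mathbb{P}^2$, and the $t_i$ are at most linear in $s$. With $t=\alpha_e$,
\be
Q_s=\alpha_f\,(t+t_1)+\alpha_a\,(t+t_2)+h\,(t+t_3)\,.
\ee
Integrating over $\alpha_a$ and $\alpha_f$ gives
\be
H(s)=\int_{\cT}\frac{[d^2x]}{h}\int_0^\infty\frac{dt}{(t+t_1)(t+t_2)(t+t_3)}\,.
\label{eq:Hthree}
\ee

Write $t_{ij}=t_i-t_j$, with a prime for $\partial_s$. The Wronskian $t_{12}'t_{31}-t_{12}t_{31}'$ is cyclically invariant and independent of $s$. It equals $C/h$, where $C$ is the cubic
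\be
C=(X_a,Z_L)\,\big[h\,t_1-Q_0(Z)\big]+Q(Z_L)\,\big[(X_a,Z_R)-t_1\big]\,,
\ee
and $Q_0$ denotes $Q_s$ at $s=0$. Partial fractions in $t$ then give
\be
H(s)=\int_{\cT}\frac{[d^2x]}{C}\sum_{\rm cyc}\log\frac{t_i}{t_j}\;\partial_s\log t_{ij}\,,
\ee
where the sum runs over $(i,j)=(1,2),(2,3),(3,1)$.

We do the $s$ integral next. Let $g=t_i/t_j$, which is a M\"obius function of $s$, and let $g_c$ be its value at $s=c$. Then
\be
\frac{\partial_s\log t_{ij}}{s-c}=\frac{t_{ij}'}{t_{ij}(c)}\,\partial_s\log\frac{s-c}{t_{ij}}=\frac{t_{ij}'}{t_{ij}(c)}\,\partial_s\log\frac{g-g_c}{g-1}\,.
\ee
We obtain
\be
K=\int_{\cT}\sum_{\rm cyc}\Lambda_{ij}\,\omega_{ij}\,,\qquad\omega_{ij}=\frac{t_{ij}'\,[d^2x]}{C\;t_{ij}(c)}\,,
\label{eq:plane}
\ee
where
\be
\Lambda_{ij}=\left[\Li_2\Big(\frac{g}{g_c}\Big)-\Li_2(g)+\log g\,\log\frac{1-g/g_c}{1-g}\right]_{s=s_0}^{s=s_1}\,,
\ee
with branches fixed by continuation along the $s$ contour. The separate terms have spurious singularities. Their sum is analytic in a neighbourhood of $\cT$, by eq.~\eqref{eq:Hthree}. We need two facts about this representation.

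\paragraph{The polar curves.} The form $\omega_{ij}$ has poles on $C=0$ and on the line or conic $t_{ij}(c)=0$. The cubic $C$ vanishes where the three equations $t+t_i(s)=0$ have a common solution $(s,t)$. At fixed $s$, the first two define a line in the $\mathbb{P}^3$ with coordinates $(x,t)$. The quadric $h(t+t_3)=0$ meets this line in two points. The matrix $G_s$ is the Hessian of the quadric, bordered by the coefficients of the two linear forms, so the discriminant is $-\det G_s$ up to a square.

The solutions therefore form the curve~\eqref{eq:curve}, and in particular $C\not\equiv0$. This curve maps birationally to its image in the $x$-plane, since the equations are linear in $s$ and $t$. For $|L|=3$ it has genus one, so its image is the whole cubic. For $|L|=2$, $C$ is divisible by $x_1$, and all polar curves are rational.

\paragraph{The letters.} Abbreviate $Q_s(Z)$ by $Q_s$. The arguments in $\Lambda_{12}$, and one minus those arguments, factor into linear forms in $x$. For the other two pairs we have
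\be
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|cccc}
(i,j)&g&1-g&g/g_c&1-g/g_c\\\hline
(3,1)&\dfrac{Q_s}{h\,t_1}&\dfrac{h\,t_1-Q_s}{h\,t_1}&\dfrac{Q_s}{Q_c}&\dfrac{(c-s)\,Q(Z_L)}{Q_c}\\
(2,3)&\dfrac{h\,t_2}{Q_s}&\dfrac{Q_s-h\,t_2}{Q_s}&\dfrac{t_2(s)\,Q_c}{t_2(c)\,Q_s}&\dfrac{(c-s)\,M}{t_2(c)\,Q_s}
\end{array}
\label{eq:table}
\ee
with $M=(X_a,Z_L)\,Q_0-(X_a,Z_R)\,Q(Z_L)$. The form $Q(Z_L)$ depends on at most two variables, so it factors into lines. The cubic $M$ is a line times a conic $\hat M$:
\begin{itemize}
\item If $|L|=3$, then $Q_0=x_3\,m$ with $m$ linear, and $M=x_3\big[(X_a,Z_L)\,m-(X_a,X_3)\,Q(Z_L)\big]$. The conics $\hat M$, $Q_s$ and $Q_c$ all vanish where $m=Q(Z_L)=0$.
\item If $|L|=2$, then $M=x_1\big[(X_a,X_1)\,Q_0-x_1\,Q(X_1)\,(X_a,Z_R)\big]$. The three conics all vanish where $x_1=Q_0=0$.
\end{itemize}
All letters are thus lines or conics. Expand the logarithms into logarithms of these factors, working in an affine chart. A product of two logarithms then involves at most two conics. By table~\eqref{eq:table}, so does each dilogarithm, except for $\Li_2(g/g_c)$ in $\Lambda_{23}$, whose three conics we have just seen to meet. Two conics always meet in the complex projective plane. We conclude that \emph{in each term of eq.~\eqref{eq:plane}, all the conics pass through a common point}.

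\subsection{The Last Two Integrations}

The common point need not lie on the cubic, so the denominator will in general be irreducible of degree three in the next integration variable. This does no harm, because its roots never appear together in one term.

\begin{lemma}\label{lem:plane}
Let $\omega$ be a rational two-form on $\mathbb{P}^2$ whose polar curves have genus at most one. Let $F$ be $\log f_1\log f_2$, or $\Li_2(f_1)$ with $f_2=1-f_1$. Suppose the rational functions $f_1,f_2$ have zeros and poles only on lines, and on conics through one point $o$. Let all data depend algebraically on parameters. Then the integral of $F\omega$ over a small triangle near a generic point lies in $\cE$, as a function of the vertices and the parameters. It has length at most four, and involves only rational curves and the polar curves of $\omega$.
\end{lemma}

\begin{proof}
Choose affine coordinates $(v,w)$ in which $o$ is the point at infinity of the lines of constant $v$, and $w=0$ is a generic line near the triangle. A conic through $o$ has no $w^2$ term, so every letter of $F$ is at most linear in $w$. Integrating $\partial_wF$ from $w=0$ writes $F$ as a sum of products of total weight two. Each is a polylogarithm with arguments rational in $v$, times a function $G(w_1(v),\ldots;w)$ with rational $w_k(v)$. This is the usual fibration basis~\cite{Brown,Panzer}.

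Write $\omega=\varrho\;dw\wedge dv$ and decompose $\varrho$ into partial fractions in $w$. The coefficient of $(w-w_*(v))^{-k}$ is a rational function of $v$ and $w_*$. That is, it is a rational function on the polar curve of which $w_*(v)$ is a branch. Take a primitive in $w$ of each term, integrating by parts for higher poles and for the polynomial part. The result is a sum of polylogarithms of weight at most three, whose arguments and coefficients are rational in $v$, $w$ and at most one root $w_*(v)$.

By Stokes' theorem, the integral over the triangle is the integral of this primitive times $dv$ along the edges. On an edge, $w$ is linear in $v$. Each term is therefore an integral along a path on a single curve, of a rational one-form times a polylogarithm of rational functions on that curve.

The total differential of a polylogarithm is a sum of polylogarithms of one lower weight times $d\log$ forms of differences of its arguments~\cite{Goncharov}. Applying this repeatedly writes each term through iterated integrals of rational one-forms on the curve. The constants of integration are polylogarithms evaluated at the initial vertex. The total length is at most four.
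\end{proof}

We can now finish the proof of Proposition~\ref{prop:hex}. Consider the full integrand of eq.~\eqref{eq:plane}, integrated over a triangle with variable vertices. For a small triangle near a generic point, Lemma~\ref{lem:plane} applies term by term, each term with its own point $o$. Changes of branch only add terms of the same type, with a logarithm replaced by $2\pi i$.

The full integral is analytic for all positions of the vertices in a neighbourhood of $\cT$. By continuation, it lies in $\cE$ for generic positions there. We move the vertices to the corners of $\cT$ along generic lines and apply Lemma~\ref{lem:limit}. The curve~\eqref{eq:curve} stays fixed in this limit. Thus $K\in\cE$ for each adapted piece, with the stated length and curve. Summing the pieces of section~\ref{sec:dissect} proves the proposition. \qed

\section{Results}
\label{sec:res}

\subsection{General Kinematics}

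\begin{theorem}\label{thm:main}
Let $I$ be any integral of the form~\eqref{eq:general}.
\begin{enumerate}
\item[(a)] For generic $X_i$, $I$ is a combination of elliptic and ordinary multiple polylogarithms. More precisely, it lies in $\cE$ and has length at most four. Each term involves at most one elliptic curve, which is the curve~\eqref{eq:curve} of three points of $L$ and three points of $R$.
\item[(b)] Every coefficient in the expansion of $I$ around special kinematics, along a generic algebraic deformation, lies in $\cE$ and has length at most four. In particular, this holds for $I$ itself in any Euclidean configuration where it converges absolutely.
\end{enumerate}
\end{theorem}

\begin{proof}
Sections~\ref{sec:int} and~\ref{sec:reduce} write $I$ in terms of products of one-loop boxes and limits of integrals~\eqref{eq:phiH}. The six points of each hexagon are generic. Proposition~\ref{prop:hex} and Lemma~\ref{lem:limit} give (a), since the curves do not depend on the endpoints $s_0,s_1$.

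The first claim of (b) is Lemma~\ref{lem:limit} again. For the second, replace each $X_i$ by $X_i+\epsilon W_i$ with generic forward timelike $W_i$. This only increases the denominators, so the limit $\epsilon\to0$ gives $I$ by dominated convergence.
\end{proof}

In particular, the pentabox and double pentagon of ref.~\cite{SWZ} are eMPLs, on their four and sixteen elliptic curves respectively. Part (b) also covers points shared between the two loops, and propagators raised to higher powers. Taking one $X_i$ to be the point at infinity gives convergent planar integrals without dual conformal symmetry.

\begin{corollary}
In dual conformal regularization, every coefficient in the regulator expansion of a planar two-loop amplitude of $\mathcal{N}=4$ super Yang-Mills theory is a combination of elliptic and ordinary multiple polylogarithms. This holds for any multiplicity and any helicities.
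\end{corollary}

\begin{proof}
By ref.~\cite{BT}, the integrand is a finite sum of terms of the form~\eqref{eq:general}, with coefficients algebraic in the kinematics. The regulator of ref.~\cite{BCT} displaces the dual points by amounts rational in the kinematics and in a parameter $\epsilon$, and makes each integral finite. For generic dual points and massless propagators, each integral converges and lies in $\cE$ by Theorem~\ref{thm:main}(b). We continue to the displaced points, and apply Lemma~\ref{lem:limit} once to restrict to them and once more to expand in $\epsilon$.
\end{proof}

\subsection{The Toy Model}

For the toy model of refs.~\cite{DB,Toy} we can be completely explicit. It is the double-box with null vertices $L=\{1,3,5\}$ and $R=\{2,4,6\}$, subject to $(X_i,X_{i+1})=0$. We normalize $(X_i,X_{i+3})=1$, which reproduces the parametric integral of ref.~\cite{Toy}. The deformation multiplies all three cross-ratios $u_i$ by $s$. Eq.~\eqref{eq:db} becomes a special case of the relation of ref.~\cite{PSV},
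\be
I_{\rm toy}=\int_1^\infty ds\;\Phi_6(su_1,su_2,su_3)\,,
\ee
where $\Phi_6$ is the massless hexagon~\cite{DDH,DDS}. With $e_1=u_1+u_2+u_3$ and $e_3=u_1u_2u_3$, the curve is
\be
y^2=\Delta(s)=(1-e_1s)^2-4e_3s^3\,.
\ee

Let $(i,j,k)$ always denote a cyclic permutation of $(1,2,3)$. Equations (10), (22) and (44)--(46) of ref.~\cite{DDH} state that $\tilde\Phi=y\,\Phi_6$ obeys
\be
d\tilde\Phi=-\sum_i\Omega_i\,d\log y_i\,,\qquad y_i=\frac{B_i-y}{B_i+y}\,,
\label{eq:DE}
\ee
where
\be
B_i=1+s(u_i-u_j-u_k)\,,\qquad\Omega_i=\log(su_j)\log(su_k)+\sum_{m=1}^3\Li_2(1-su_m)-2\zeta_2\,.
\ee

\paragraph{The torus.} We have $\Delta(0)=1$, $\Delta(1/e_1)<0$ and $\Delta(1/u_k)=(u_i-u_j)^2/u_k^2$. For distinct positive $u_i$, the roots of $\Delta$ therefore satisfy $0<r_1<r_2<1/u_k<r_3$. We take the $u_i$ large enough that $r_3<1$, and obtain other values by continuation. Define
\be
\omega_1=2\int_{-\infty}^{r_1}\frac{ds}{\sqrt\Delta}\,,\qquad dz=\frac{ds}{\omega_1\,y}\,,\qquad z_{\rm e}=\frac{i}{\omega_1}\int_1^\infty\frac{ds}{\sqrt{-\Delta}}\,,
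\ee
with $z=0$ at $s=\infty$. The lattice is $\mathbb{Z}+\tau\mathbb{Z}$ with $\tau$ imaginary. The integration contour is the segment between $0$ and $z_{\rm e}$, on which $y=i\sqrt{-\Delta}$.

The function $y-1+e_1s$ has a triple pole at $z=0$ and a triple zero at $(s,y)=(0,1)$. This point is therefore three-torsion. It lies on the real segment $(0,\frac12)$, so it is $z=\frac13$. Let $z_k$ be the image of the point
\be
(s,y)=\Big(\frac1{u_k},\,\frac{u_i-u_j}{u_k}\Big)\,.
\ee
The three $z_k$ lie on the oval $r_2\leq s\leq r_3$, so we can choose them to have a common imaginary part. Because
\be
B_i^2-\Delta=4su_i(1-su_j)(1-su_k)\,,
\ee
the zeros of $y_i$ are $\frac13$, $z_k$ and $-z_j$, and its poles are their negatives. Abel's theorem, applied to $B_i-y$, gives $z_j-z_k\equiv\frac13$ modulo $\mathbb{Z}$.

We use the kernels
\begin{align}
\sigma&=\big[g^{(1)}(z-\tfrac13)+g^{(1)}(z+\tfrac13)-2g^{(1)}(z)\big]\,dz\,,\nonumber\\
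\mu_k&=\big[g^{(1)}(z-z_k)+g^{(1)}(z+z_k)-g^{(1)}(z-\tfrac13)-g^{(1)}(z+\tfrac13)\big]\,dz\,,\nonumber\\
\psi&=\big[g^{(1)}(z-\tfrac13)-g^{(1)}(z+\tfrac13)\big]\,dz\,,\nonumber\\
\psi_k&=\big[g^{(1)}(z-z_k)-g^{(1)}(z+z_k)\big]\,dz\,.
\end{align}
Writing each elliptic function as a ratio of theta functions, its divisor gives
\be
d\log s=\sigma\,,\qquad d\log\Big(1-\frac1{su_k}\Big)=\mu_k\,,\qquad d\log y_i=\psi+\psi_k-\psi_j\,.
\ee
No multiple of $dz$ appears, since in each case the sum of the zeros minus the sum of the poles is an integer.

\paragraph{Integration.} Set $\nu_k=\log(u_k/e_3^{1/3})$ and $\ell=\log(s\,e_3^{1/3})$, so that $\sum\nu_k=0$ and $\log(su_k)=\ell+\nu_k$. Eq.~\eqref{eq:DE} becomes
\be
d\tilde\Phi=-\Big(\sum_i\Omega_i\Big)\psi+\sum_k(\nu_i-\nu_j)(\ell+\nu_k)\,\psi_k\,.
\ee
The identity $\Li_2(1-x)=-\zeta_2-\frac12\log^2x-\int_\infty^x\log x'\,d\log(1-1/x')$ gives
\be
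-\sum_i\Omega_i=\frac32\,\ell^2+15\zeta_2+2\sum_k\nu_k^2+3\sum_k\int_0^z(\ell+\nu_k)\,\mu_k\,.
\ee

For the boundary value, rescale the left Feynman parameters by $1/\sqrt s$. As $s\to\infty$ the two sides decouple. Using $\langle(\alpha_1\alpha_2+\alpha_2\alpha_3+\alpha_3\alpha_1)^{-3/2}\rangle=2\pi$, we find
\be
s^{3/2}\,\Phi_6\;\longrightarrow\;2\,\frac{(2\pi)^2}{\sqrt{e_3}}\int_0^\infty\frac{\lambda^2\,d\lambda}{(1+\lambda^2)^3}=\frac{\pi^3}{2\sqrt{e_3}}\,.
\ee
Hence $\tilde\Phi=i\pi^3$ at $z=0$.

Let $[\kappa_1,\ldots,\kappa_n]$ be the iterated integral from $0$ to $z_{\rm e}$, with $\kappa_1$ outermost. By linearity it is a sum of $\tilde\Gamma$ functions. Only $\sigma$ is singular at the origin, and we regularize it by taking its primitive to be $\ell$, and that of $\ell\,\sigma$ to be $\frac12\ell^2$. Since $I_{\rm toy}=-\omega_1\int_0^{z_{\rm e}}\tilde\Phi\,dz$, we arrive at
\be
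\boxed{\begin{aligned}
-\frac{I_{\rm toy}}{\omega_1}={}&\,i\pi^3\,[dz]+3\,[dz,\psi,\sigma,\sigma]+\Big(15\zeta_2+2\sum_k\nu_k^2\Big)[dz,\psi]\\
&+3\sum_k\Big([dz,\psi,\mu_k,\sigma]+\nu_k\,[dz,\psi,\mu_k]\Big)\\
&+\sum_k(\nu_i-\nu_j)\Big([dz,\psi_k,\sigma]+\nu_k\,[dz,\psi_k]\Big)\,.
\end{aligned}}
\label{eq:toy}
\ee

This expression is pure and of uniform weight, and no numerical identities enter its derivation. It is also manifestly symmetric. The quantities $\omega_1$, $\tau$, $z_{\rm e}$, $\sigma$ and $\psi$ depend only on $e_1$ and $e_3$. A permutation of the $u_i$ permutes the $\nu_k$ and the $\mu_k$. An odd permutation also reverses the sign of both $\psi_k$ and $\nu_i-\nu_j$, leaving their product unchanged.

The choice of representatives $z_k$ does not matter either. A common shift by $\tau$ adds the same multiple of $dz$ to each $\psi_k$, and this drops out because $\sum_k(\nu_i-\nu_j)=\sum_k(\nu_i-\nu_j)\nu_k=0$. Ref.~\cite{Toy} traced the asymmetry of its $\tilde\Gamma$ expression to the endpoint of its last Feynman parameter. In the variable $s$, both endpoints are symmetric.

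\section{Conclusions}

We have shown that elliptic multiple polylogarithms suffice for all planar two-loop dual conformal integrals in four dimensions, and hence for planar $\mathcal{N}=4$ amplitudes at this order. The square roots of the hexagon need not be rationalized, because in our order of integration they do not depend on the variables that remain. For the toy model, eq.~\eqref{eq:toy} gives a symmetric answer in fifteen iterated integrals.

The proof is constructive, but we have not written out the resulting expressions for the pentabox and double pentagon, which will be long. Nor have we proved that they can be arranged to have uniform weight, as the symbols of ref.~\cite{SWZ} suggest. It would be interesting to find a compact form, free of the auxiliary choices made in the dissection. Our argument also relies on a massless central propagator and on exactly four dimensions. It says nothing about higher orders in dimensional regularization.

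\end{document}
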